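\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\title{Semidefinite programming evaluates arithmetic circuits without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\leq\leqslant
\let\geq\geqslant
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\def\RR{\ensuremath{\mathbb R}}
\def\B{\ensuremath{\mathcal B}}
\def\Sc{\ensuremath{\mathcal S}}
\def\AC{\ensuremath{\mathrm{AC}}}
\newcommand*\ip[2]{\langle #1,#2\rangle}
\newcommand*\dom{\sqsubseteq}

\begin{document}
\maketitle

\begin{abstract}
Tarasov and Vyalyi proved that comparing two rational numbers given by
arithmetic circuits reduces in polynomial time to exact semidefinite
feasibility. Their proof changes the basis of the circuits three times
and then applies Ramana's exact dual.

We give a direct proof. Each of the operations $+,-,\cdot,/$ is
simulated by one positive semidefinite $3\times3$ matrix and two
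$2\times2$ matrix inequalities. The resulting system is feasible, and
one of its variables equals the value of the circuit at every feasible
point. No duality theorem, change of basis or bound on the size of
numbers is used.
\end{abstract}

Semidefinite programs are routinely solved to high accuracy, but no
polynomial time algorithm is known for deciding exactly whether such a
program is feasible. We call this problem SDFP. One obstacle is that a
short program can describe numbers with exponentially many digits.

Tarasov and Vyalyi~\cite{TV} made this obstacle precise. They reduced
to SDFP the problem $\AC_\geq$ of comparing the values of two
arithmetic circuits. The integer version of $\AC_\geq$ is now known as
PosSLP~\cite{ABKM}. This reduction is the principal result
of~\cite{TV} and the subject of the present paper. Their two upper
bounds for circuit predicates are independent of it and are not
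treated here; see~\cite{Sch,ABKM} for stronger bounds.

The proof in~\cite{TV} first removes division, then subtraction, and
then replaces multiplication by the operation $x\mapsto x^2/2$. The
remaining operations are convex and increasing on nonnegative numbers,
so the value of a circuit becomes the minimum of a semidefinite
program. Feasible points of this program bound the value from above
only. Bounds from below come from Ramana's exact dual~\cite{Ra}.

The last step can be lightened. Ramana's theorem now has a simpler
proof~\cite{LP}. Moreover, the program in question is strictly
feasible once its constant is substituted, so ordinary strong duality
is enough. Bodirsky, Loho and Skomra~\cite{BLS} use duality in this
way to define doubly exponential constants. These variants still need
the changes of basis and a duality theorem, and we know of no earlier
proof that avoids them.

Our proof encodes a number $a$ by a pair of vectors $(p,q)$ with
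$p=aq$. One matrix inequality forces another pair to have the same
ratio, while leaving it free to be shorter. Two such inequalities
perform any arithmetic operation exactly. Thus the value of the circuit
is fixed from both sides at once, and there is nothing to dualize.

The ingredients are familiar. Gram matrices are the standard way to
read a semidefinite program as a system of conditions on vectors.
Keeping a numerator and a denominator is the idea of Lemma~1
in~\cite{TV}. Our Lemma~\ref{copy} is the fact that $0\preceq A\preceq
B$ implies $\ker B\subseteq\ker A$, which underlies facial
reduction~\cite{BW}. Exact relations are propagated step by step
through a semidefinite relaxation in Berkholz's simulation of
polynomial calculus by sums of squares over Boolean
variables~\cite{Be}, and in the work of Cosse and Demanet on rank-one
matrix completion~\cite{CD}. What we add is the gate construction
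below. The proof relies on none of the cited results.

Section~\ref{defs} defines the problems and states the theorem.
Section~\ref{red} describes the reduction, and Section~\ref{prf} proves
it correct. Section~\ref{open} recalls two open questions.

\section{Circuits and the comparison problem}\label{defs}

A \emph{circuit} $\Sc$ of \emph{size} $\ell$ over a basis $\B$ is a
list of assignments $s_0,\dots,s_\ell$. Here $s_0:=1$, and each later
$s_i$ applies an operation from $\B$ to earlier elements of the list.
In an \emph{arithmetic} circuit the assignments have the form
\[
  s_i:=s_j*s_k,\qquad j,k<i,\quad *\in\{+,-,\cdot,/\}.
\]
We write $v_i$ for the rational number computed by $s_i$, and
$v(\Sc)=v_\ell$. As in~\cite{TV}, input circuits are promised not to
divide by zero.

\medskip

{\boldmath\textbf{Problem $\AC_\geq(\B)$.}} Given circuits
$\Sc_1,\Sc_2$ over $\B$, decide whether $v(\Sc_1)\geq v(\Sc_2)$. For
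arithmetic circuits we write simply $\AC_\geq$.

\textbf{Problem SDFP.} Given symmetric rational matrices
$Q_0,\dots,Q_m$, written in binary, decide whether
$Q_0+\sum_{i=1}^m t_iQ_i\succeq0$ for some real $t_1,\dots,t_m$.

\begin{thm}[Tarasov and Vyalyi {\cite[Theorems 3 and 4]{TV}}]\label{main}
  The problem $\AC_\geq$ is many-one reducible to \textup{SDFP} in
  polynomial time. So is $\AC_\geq(\B)$ for each of the bases
  $\{+,-,\cdot\}$, $\{+,\cdot\}$ and $\{+,x\mapsto x^2/2\}$.
\end{thm}

The second sentence is a special case of the first, because
$x^2/2=(x\cdot x)/(1+1)$. So all circuits below are arithmetic.

\section{Reduction of\boldmath{} $\AC_\geq$ to SDFP}\label{red}

For vectors in $\RR^3$ we write $(x,y)\dom(p,q)$ if
\begin{equation}\label{dom}
  \|\alpha x+\beta y\|\leq\|\alpha p+\beta q\|
  \quad\text{for all }\alpha,\beta\in\RR.
\end{equation}
Squaring both sides shows that this is the matrix inequality
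\begin{equation}\label{lmi}
  \begin{pmatrix}\ip pp&\ip pq\\ \ip pq&\ip qq\end{pmatrix}-
  \begin{pmatrix}\ip xx&\ip xy\\ \ip xy&\ip yy\end{pmatrix}\succeq0.
\end{equation}

\begin{lemma}\label{copy}
  If $(x,y)\dom(p,q)$ and $p=aq$ for a real number $a$, then $x=ay$.
\end{lemma}

\begin{proof}
  By~\eqref{dom}, $\|x-ay\|\leq\|p-aq\|=0$.
\end{proof}

Let $\Sc$ be a circuit of size $\ell$.

\medskip

\textbf{The program\boldmath{} $P(\Sc)$.} The unknowns are vectors
$q_0$ and $p_i,q_i,r_i$ $(1\leq i\leq\ell)$ in $\RR^3$. We use $p_0$ as
another name for $q_0$. We require $\|q_\ell\|^2=1$, and for each
assignment $s_i:=s_j*s_k$ we require
\begin{equation}\label{gate}
  (r_i,q_i)\dom(p_j,q_j),\qquad (x_i,y_i)\dom(p_k,q_k),
\end{equation}
where $(x_i,y_i)$ abbreviates the pair in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
  s_i & s_j+s_k & s_j-s_k & s_j\cdot s_k & s_j/s_k\\ \hline
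  (x_i,y_i) & (p_i-r_i,\,q_i) & (r_i-p_i,\,q_i) & (p_i,\,r_i) & (r_i,\,p_i)
\end{array}
\]

The table is chosen so that the following holds.

\begin{lemma}\label{table}
  Suppose that $r_i=v_jq_i$. Then $x_i=v_ky_i$ iff $p_i=v_iq_i$.
\end{lemma}

\begin{proof}
  In the four cases the equality $x_i=v_ky_i$ reads
  \[
    p_i-v_jq_i=v_kq_i,\quad v_jq_i-p_i=v_kq_i,\quad
    p_i=v_kv_jq_i,\quad v_jq_i=v_kp_i.
  \]
  Each is equivalent to $p_i=(v_j*v_k)q_i$. In the last case we use
  $v_k\ne0$.
\end{proof}

\textbf{The standard form.} Take as scalar variables the number
$G_0=\ip{q_0}{q_0}$ and the entries of the Gram matrices $G_i$ of the
triples $p_i,q_i,r_i$. Such vectors exist iff $G_0\geq0$ and all
$G_i\succeq0$. Each pair in~\eqref{gate} is made of vectors with one
common index, so its inner products are linear in the entries of a
single $G_i$. By~\eqref{lmi}, each condition in~\eqref{gate} is
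therefore a $2\times2$ linear matrix inequality. The equation
$\|q_\ell\|^2=1$ is a pair of $1\times1$ inequalities.

Put all these blocks along the diagonal. This turns $P(\Sc)$ into an
instance of SDFP with $6\ell+1$ variables and matrices of order
$7\ell+3$, whose entries lie in $\{0,\pm1,\pm2\}$. It can clearly be
written down in polynomial time.

\medskip

\textbf{The reduction.} Given $\Sc_1$ and $\Sc_2$, join them and append
one subtraction to get a circuit $\Sc$ with
$v(\Sc)=v(\Sc_1)-v(\Sc_2)$. Output $P(\Sc)$ with one more $1\times1$
block,
\begin{equation}\label{test}
  \ip{p_\ell}{q_\ell}\geq0.
\end{equation}

\section{The proof of Theorem \ref{main}}\label{prf}

\textbf{Claim 1.} Every solution of $P(\Sc)$ satisfies
$\ip{p_\ell}{q_\ell}=v(\Sc)$.

\begin{proof}
  We show by induction that $p_i=v_iq_i$. This holds for $i=0$. For
  $s_i:=s_j*s_k$, Lemma~\ref{copy} applied to~\eqref{gate} gives
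  $r_i=v_jq_i$ and $x_i=v_ky_i$. So $p_i=v_iq_i$ by Lemma~\ref{table}.
  Finally, $\ip{p_\ell}{q_\ell}=v_\ell\|q_\ell\|^2=v(\Sc)$.
\end{proof}

\noindent\textbf{Claim 2.} The program $P(\Sc)$ has a solution.

\begin{proof}
  We take all vectors on one coordinate axis and treat them as numbers.
  Let $T=\max_i|v_i|$. Then $T\geq v_0=1$. Put
  \[
    q_i=T^{\ell-i},\qquad p_i=v_iq_i,
  \]
  and put $r_i=v_jq_i$ for each assignment $s_i:=s_j*s_k$. Then
  $p_0=q_0$ and $q_\ell=1$. Also $x_i=v_ky_i$ by Lemma~\ref{table}.
  Hence both conditions in~\eqref{gate} have the form
  \[
    (v_my,\,y)\dom(v_mq_m,\,q_m),\qquad m<i,\quad y\in\{p_i,q_i,r_i\}.
  \]
  The left pair is the right pair multiplied by $y/q_m$. Since
  $|y|\leq Tq_i\leq q_m$, inequality~\eqref{dom} holds.
\end{proof}

By the two claims, $P(\Sc)$ together with~\eqref{test} is feasible iff
$v(\Sc)\geq0$, that is, iff $v(\Sc_1)\geq v(\Sc_2)$. This proves
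Theorem~\ref{main}.\qed

\medskip

\textbf{Note 1.} The number $T$ may be doubly exponential in $\ell$. It
occurs only in the solution, and the reduction never computes it.

\textbf{Note 2.} The same program decides the other comparisons. To
test $v(\Sc)=0$, make~\eqref{test} an equality. To test $v(\Sc)>0$,
replace the condition $\|q_\ell\|^2=1$ by $\ip{p_\ell}{q_\ell}=1$. The
induction in Claim~1 then gives $v(\Sc)\|q_\ell\|^2=1$, so $v(\Sc)>0$.
Conversely, if $v(\Sc)>0$, divide the solution from Claim~2 by
$\sqrt{v(\Sc)}$.

\section{Open questions}\label{open}

Theorem~\ref{main} goes in one direction only. Tarasov and Vyalyi asked
whether $\mathrm{SDFP}\in\mathrm{NP}^{\AC_\geq}$, and to our knowledge
this is still open. A recent preprint~\cite{Me} places SDFP in the
counting hierarchy, where PosSLP was already known to
lie~\cite{ABKM}.

They also asked whether $n!$ is the optimal value of a semidefinite
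program of dimension polylogarithmic in $n$. By Claims~1 and~2, the
value of any circuit of size $\ell$ is both the minimum and the maximum
of one variable in a program of order $7\ell+3$ with entries in
$\{0,\pm1,\pm2\}$. So a negative answer, even for programs with these
entries, would show that $n!$ has no circuits of polylogarithmic size
over the full basis $\{+,-,\cdot,/\}$.

\end{document}
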